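\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amscd,mathtools}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
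\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A reciprocity law at the cusps for Hirzebruch--Zagier classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming an integrality conjecture for the cohomology of Hilbert modular surfaces, Fornea and Jin proved the equivariant BSD-conjecture in rank $0$ for rational elliptic curves twisted by certain Asai representations. We give a short proof of their theorem, under the same conjecture and with fewer technical hypotheses. We restrict torsion cohomology classes to Hirzebruch--Zagier curves and read off their dual exponential from a Fourier expansion. Neither $p$-adic $L$-functions nor syntomic cohomology are needed.
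\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Gross--Zagier and Kolyvagin, a rational elliptic curve whose $L$-function does not vanish at $s=1$ has finitely many rational points. Kato \cite{Kat04} extended this to twists by Dirichlet characters. His proof rests on an explicit reciprocity law: the dual exponential of a certain global cohomology class is a product of two Eisenstein series of weight one.

Non-abelian twists were reached by Bertolini, Darmon and Rotger (\cite{BDR}, \cite{DR}) along a less direct road. One builds a $p$-adic family of geometric classes, computes their regulators in weight two, recognizes the values of a $p$-adic $L$-function, and then specializes to weight one. Fornea and Jin \cite{FJ} carried out this programme for Hirzebruch--Zagier cycles, and obtained results on elliptic curves over $S_5$-quintic fields. The purpose of this article is to show that their theorem can be proved by Kato's direct method, and that in this setting the method reduces to a short computation with monomials.

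\subsubsection*{The equivariant BSD-conjecture}
Let $E_{/\Q}$ be an elliptic curve, $H/\Q$ a finite Galois extension and $\sigma$ a complex representation of $\Gal(H/\Q)$. The conjecture predicts that the integers
\[
r_{\mathrm{alg}}(E,\sigma)=\dim_\C\mathrm{Hom}_{\Gal(H/\Q)}\big(\sigma,E(H)\otimes\C\big),
\qquad
r_{\mathrm{an}}(E,\sigma)=\mathrm{ord}_{s=1}L(E,\sigma,s)
\]
are equal.

\subsection{Main results}
Throughout, $L$ is a real quadratic field and $\varrho:\Gamma_L\to\GL_2(\C)$ is a totally odd irreducible Artin representation of conductor $\mathfrak Q$ whose determinant has trivial tensor induction to $\Gamma_\Q$. We write $\As(\varrho)$ for the tensor induction of $\varrho$, and $N$ for the conductor of $E$. Both $E$ and $\varrho$ are modular (\cite{BCDT}, \cite{PS}).

\begin{thmx}\label{thmA}
Suppose that $N$ is prime to $\mathfrak Q$, that its prime factors split in $L$, and that
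\begin{itemize}
\item[(a)] $\As(\varrho)$ is irreducible;
\item[(b)] some element of $\Gamma_L$ has four distinct eigenvalues on $\As(\varrho)$.
\end{itemize}
If Conjecture \ref{conj} holds, then
\[
r_{\mathrm{an}}\big(E,\As(\varrho)\big)=0\quad\implies\quad r_{\mathrm{alg}}\big(E,\As(\varrho)\big)=0.
\]
\end{thmx}

This contains the main theorem of \cite{FJ} and its application to quintic fields.

\begin{corollary}[{\cite[Theorem A]{FJ}}]\label{corFJ}
In Theorem \ref{thmA} one may replace {\rm(a)} and {\rm(b)} by the assumptions that $\varrho$ is residually not solvable and that $E$ has an ordinary prime $p_0\nmid 2N\mathfrak Q$ such that
\begin{itemize}
\item[(1)] $p_0$ splits in $L$ into narrowly principal primes;
\item[(2)] no totally positive unit of $L$ is congruent to $-1$ modulo $p_0$;
\item[(3)] $\Fr_{p_0}$ has four distinct eigenvalues modulo $p_0$ on $\As(\varrho)$.
\end{itemize}
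\end{corollary}

\begin{corollary}\label{corquintic}
Let $F$ be an $S_5$-quintic field which is not totally real and whose Galois closure contains the real quadratic field $L$. If $N$ is odd, unramified in $F$ and split in $L$, and Conjecture \ref{conj} holds, then $r_{\mathrm{an}}(E/F)=r_{\mathrm{an}}(E/\Q)$ implies $r_{\mathrm{alg}}(E/F)=r_{\mathrm{alg}}(E/\Q)$.
\end{corollary}

\subsection{Overview of the proof}
Let $g$ be the weight one Hilbert newform attached to $\varrho$. We choose a large prime $p$ whose Frobenius is as in (b), and a $p$-adic lattice $W$ in $\As(\varrho)$. Each eigenvalue $\alpha$ of $\Fr_p$ on $W$ gives an eigenvector $e_\alpha\in W$, a dual basis vector $e_\alpha^\vee\in W^\vee$ and a $p$-stabilization $g_\alpha$ of $g$.

\subsubsection*{Hirzebruch--Zagier classes}
Modulo $p^n$ the form $g_\alpha$ is congruent to a form of weight two. The conjecture turns the latter into a degree two class $y_n$, with coefficients in a twist of $W^\vee/p^n$, on a Hilbert modular surface over $\Q$. We pull $y_n$ back to a modular curve $Y_n$, take the trace to a fixed modular curve $Y_r$, and let $n$ grow. Compactness provides a limit, so no norm relation is required.

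\subsubsection*{Explicit reciprocity law}
Near a cusp, $y_n$ is the Fourier series of $g_\alpha$ times a cup product of two Kummer classes. The trace kills the monomials which do not descend to $Y_r$. The remaining ones add up to the diagonal restriction $F_{\alpha,r}$ of a translate of $g_\alpha$, which is a classical cuspform of weight two (Definition \ref{defF}).

\begin{thmx}\label{thmB}
Assume {\rm(a)}, {\rm(b)} and Conjecture \ref{conj}. For every $\alpha$ there is a class
\[
\kappa_\alpha\in\rH^1\big(\Q,\rH^1(\overline Y_r,\Z_p(1))\otimes W^\vee\big)
\qquad\text{such that}\qquad
\exp^*(\kappa_\alpha)=\pm\,\omega_{F_{\alpha,r}}\otimes e_\alpha^\vee .
\]
\end{thmx}

If the central $L$-value is non-zero, the translate can be chosen so that $F_{\alpha,r}$ has a non-zero component along $E$. The four classes $\kappa_\alpha$ then bound the Mordell--Weil group by global duality.

\subsubsection*{Relation to earlier work}
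The conjecture, and the plan of attaching one class to each stabilization by means of Hirzebruch--Zagier curves, are due to Fornea and Jin. The concluding duality argument is that of \cite[Section 6]{DR}. We know of no proof of Corollary \ref{corFJ} besides the one in \cite{FJ}, and we use none of the results proved there. In particular we dispense with the two $p$-adic $L$-functions, the norm relations, the control theorem for \'etale cohomology, the $\Lambda$-adic pairing, Perrin-Riou's regulator and the syntomic computation. A $\Lambda$-adic form appears once, to supply a congruence.

The method of twisting modulo $p^n$, taking a trace, and computing at a cusp is Kato's; see also the accounts by Scholl \cite{Scholl} and Colmez \cite{Col}. The closest recent work is by Burungale and Sangiovanni Vincentelli (\cite{BS1}, \cite{BS2}). They prove a Kato-type law on modular curves for the cup product of an Eisenstein class with a theta class. Like our $y_n$, their theta class is specified through $p$-adic Hodge theory, and they too avoid $p$-adic $L$-functions by working near a cusp. Their computation uses $\mathrm{B}_{\mathrm{dR}}^+$-valued cocycles and Lie algebra cohomology and covers higher weights, whereas ours needs only the sheaf $\cO^+/p^n$. The idea of building Galois classes by pulling back integral \'etale classes attached to holomorphic forms is due to Sangiovanni and Skinner (cf.\ \cite{SS}). The use of the open orbit in Section \ref{secperiods} is a standard device in the theory of trilinear forms \cite{Pra}.

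\subsection{On the conjecture}
Let $G=\mathrm{Res}_{L/\Q}\GL_2$ and let $K\subset G(\widehat\Z)$ be a tame level, hyperspecial at a prime $p$ which splits as $\fp_1\fp_2$ in $L$. Subscripts $1,2$ denote components at $\fp_1,\fp_2$. Set
\[
K_n=\big\{\mat abcd\in K: c_1\equiv c_2\equiv0\big\},\qquad
K_n'=\big\{\mat abcd\in K_n: a_1d_1\equiv a_2d_2,\ d_1d_2\equiv1\big\},
\]
all congruences being modulo $p^n$, and let $S_n$, $S_n'$ be the corresponding Hilbert modular surfaces. The group $K_n'$ is called $K_{\diamond,t}(p^n)$ in \cite{FJ}. Cohomology is \'etale, and a bar denotes base change to $\overline\Q$.

Let $O$ be the ring of integers of a $p$-adic field and $\cV_n$ the nearly ordinary part of $\rH^2_c(\overline S{}_n',O(2))$. The quotient $\Gr^0\cV_n$ of $\cV_n$ by the first step of its ordinary filtration is an unramified $\Gamma_{\Q_p}$-module. The de Rham comparison isomorphism attaches to each ordinary cuspform of weight two and level $K_n'$ an element of $\mathrm D_{\mathrm{dR}}(\Gr^0\cV_n[1/p])$.

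\begin{conjecture}[{\cite[Section 1.3]{FJ}}]\label{conj}
If $p$ is large enough then, for all $n\ge1$, the elements attached to ordinary cuspforms with Fourier coefficients in $O$ belong to the lattice $(\Gr^0\cV_n\otimes\widehat\Z_p^{\mathrm{ur}})^{\Gamma_{\Q_p}}$.
\end{conjecture}

For modular curves this is a theorem of Ohta \cite{Ohta}, and \cite{FJ} reports that a proof has been announced in \cite{SS}. We do not prove it. It is a hypothesis here exactly as it is in \cite{FJ}, and it enters only in Proposition \ref{propy}.

\section{Review of Hilbert cuspforms}

\subsection{Conventions}
A cuspform of weight $w\in\{1,2\}$ is a function $h(z,x)$ on $\mathfrak H^2\times G(\A_f)$, holomorphic and cuspidal in $z$, smooth in $x$, such that
\[
h(\delta z,\delta x)=\Nm(\det\delta)^{-1}\,\Nm(cz+d)^w\,h(z,x)
\qquad\text{for }\delta=\mat abcd\in G(\Q)_+ .
\]
This is weight $(wt_L,t_L)$ in the notation of \cite{FJ}. If $w=2$ we put $\omega_h=(2\pi i)^2h\,dz_1\wedge dz_2$, and for an elliptic cuspform $F$ of weight two we put $\omega_F=2\pi iF\,dz$. The group $G(\A_f)$ acts by right translation, which defines the usual operators $T_\fq$, $S_\fq$ and $U_p=U_{\fp_1}U_{\fp_2}$. On the Galois representation $V_h$ of an eigenform, the arithmetic Frobenius $\Fr_\fq$ has characteristic polynomial $X^2-T_\fq X+\Nm(\fq)S_\fq$. Let $g$ be the normalized newform of weight one with $V_g=\varrho$.

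We take for $K$ the group of matrices in $G(\widehat\Z)$ with bottom row $(0,1)$ modulo $M_0$. Here the integer $M_0$ is divisible by $6$, $\mathfrak Q$ and the discriminant of $L$, and is so divisible that the associated arithmetic groups act freely on $\mathfrak H^2$ modulo their centres.

\subsection{The auxiliary prime}
We assume (a) and (b) from now on. Let $H/\Q$ be the Galois closure of the field cut out by $\varrho$. By Chebotarev's theorem there is a prime $p\nmid NM_0[H:\Q]$, split in $L$ and large enough for Conjecture \ref{conj}, such that $\Fr_p$ has four distinct eigenvalues on $\As(\varrho)$.

Fix an arbitrary embedding $\iota$ of $\overline\Q\subset\C$ into $\C_p$. It matches $\fp_1,\fp_2$ with the two real places of $L$. Each eigenvalue of $\Fr_p$ is a product $\alpha=\alpha_1\alpha_2$, where $\alpha_i$ is an eigenvalue of $\varrho(\Fr_{\fp_i})$. We denote by $g_\alpha$ the normalized stabilization with $U_{\fp_i}g_\alpha=\alpha_ig_\alpha$.

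Fix also $\gamma\in G(\A_f^p)$, trivial at almost all places; it will be specified in Section \ref{secperiods}. Choose a multiple $M$ of $M_0$, prime to $p$, such that $\gamma$ is trivial outside $M$ and $\gamma K\gamma^{-1}$ contains the principal congruence subgroup of level $M$. \emph{The letters $n\ge r$ will always denote positive multiples of $[H:\Q]\cdot\#(\Z/M)^\times$.} Thus $p^n\equiv1\pmod M$ and $\alpha^n=1$.

Let $k\subset\C_p$ be a finite unramified extension of $\Q_p$ containing $\iota(H)$ and the roots of unity of order $M[H:\Q]$. Let $O$ be its ring of integers, and $W$ the tensor induction of an $O$-lattice in $\varrho$. The group $\Gamma_k$ acts trivially on $W$. Since $p\nmid[H:\Q]$, the reductions of $\varrho$ and $W$ are absolutely irreducible and the four $\alpha$ are distinct modulo $p$. Hence $W$ has a basis $(e_\alpha)$ of eigenvectors of $\Fr_p$, with dual basis $(e_\alpha^\vee)$.

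\subsection{Diagonal restriction}
If $\phi$ is a cuspform of weight one, then
\[
\mathrm{Res}(\phi)(z,u)=|\det u|^{-1}\phi\big((z,z),u\big),\qquad z\in\mathfrak H,\quad u\in\GL_2(\A_f),
\]
is an elliptic cuspform of weight two.

\begin{definition}\label{defF}
We set $\xi_n=\Big(\mat{p^n}001,\mat{p^n}{-1}01\Big)\in G(\Q_p)$ and $F_{\alpha,r}=\mathrm{Res}(\gamma\xi_r\cdot g_\alpha)$.
\end{definition}

Let $t=\mat{*}001\in\GL_2(\widehat\Z)$ with $t_p=1$. Put $\fl=M^{-1}\mathfrak d_L^{-1}$, where $\mathfrak d_L$ is the different, and identify $\fl\otimes\Z_p$ with $\Z_p^2$ by $\lambda\mapsto(\lambda_1,\lambda_2)$. There is a Fourier expansion
\[
g_\alpha(z,t\gamma)=\sum_{\lambda\in\fl,\ \lambda\gg0}a_t(\lambda)\,q^\lambda,\qquad q^\lambda=e^{2\pi i\Tr(\lambda z)} .
\]
For $b\in M\cO_L$, the prime-to-$p$ part of the rational matrix $\delta=\mat{p^n}{-b}01$ lies in the principal congruence subgroup of level $M$. Therefore
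\begin{equation}\label{eqmove}
(z,\ t\gamma\delta_p)\ \in\ \delta\cdot\big((z+b)/p^n,\ t\gamma\big)\cdot K^p,
\end{equation}
and $g_\alpha(z,t\gamma\delta_p)=p^{-2n}g_\alpha((z+b)/p^n,t\gamma)$. The sum of these functions over $b$ modulo $p^n$ is $U_p^ng_\alpha=g_\alpha$, whence
\begin{equation}\label{eqUp}
a_t(p^n\lambda)=a_t(\lambda)\qquad(\lambda\in\fl).
\end{equation}
If $(b_1,b_2)\equiv(0,1)\pmod{p^n}$, then $\xi_n^{-1}\delta_p$ is an integral upper unipotent matrix. Writing $q=e^{2\pi iz}$ and $\zeta_{p^n}=e^{2\pi i/p^n}$, we obtain for $n=r$
\begin{equation}\label{eqF}
F_{\alpha,r}(z,t)=p^{-2r}\sum_\lambda a_t(\lambda)\,\zeta_{p^r}^{\lambda_2}\,q^{\Tr\lambda/p^r}.
\end{equation}

\subsection{Congruences with weight two}
Let $\psi:K_n\to(\Z/p^n)^\times$ be the character $\mat abcd\mapsto d_1d_2$. It is trivial on $K_n'$. By the Hecke algebra we mean the commutative $O$-algebra generated by $U_p$, the group $K_n/K_n'$, and the $T_\fq,S_\fq$ for $\fq\nmid M_0p$. Let $I_n$ be the kernel of the homomorphism to $O/p^n$ given by $\psi$ and the eigenvalues of $g_\alpha$, and let $\fm$ be the maximal ideal containing $I_n$.

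\begin{lemma}\label{lemh}
There is an ordinary cuspform $h_n$ of weight two and level $K_n'$, with coefficients in $O$ and lying in the $\fm$-component, such that
\begin{itemize}
\item[(i)] the annihilator of $h_n$ modulo $p^n$ is $I_n$;
\item[(ii)] for every $t$, the Fourier coefficients of $h_n(z,t\gamma)$ and of $g_\alpha(z,t\gamma)$ lie in $O$ and are congruent modulo $p^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda=O[[1+p\Z_p]]$ and $\Gamma_n=(1+p\Z_p)/(1+p^n\Z_p)$. There is an ordinary $\Lambda$-adic cuspform $\mathcal G$, not necessarily an eigenform, whose specialization at $[u]\mapsto u^{-1}$ is $g_\alpha$. Indeed \cite[Theorem 3]{Wil} gives an eigenform over a finite normal, hence free, extension of $\Lambda$, to which one applies a suitable $\Lambda$-linear functional. By Hida's control theorem \cite{Hid88}, the specializations of $\mathcal G$ at the characters of $\Gamma_n$ are ordinary cuspforms of weight two invariant under $\ker\psi$.

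Modulo $p^n$, the map $[u]\mapsto u^{-1}$ factors through $O[\Gamma_n]$. Lift it to an $O$-linear map $\theta:O[\Gamma_n]\to O$ and put $h_n=\theta(\mathcal G)$. As $\theta$ is a linear combination of characters, $h_n$ is an ordinary cuspform of weight two invariant under $\ker\psi$. For $T=1,U_p,T_\fq,S_\fq$ we have $Th_n=\theta(T\mathcal G)\equiv Tg_\alpha\pmod{p^n}$ as adelic $q$-expansions.

Let $\omega$ be the central character of $g$. The character $x\mapsto\omega(x)x_1x_2$ of $\A_{L,f}^\times$ is trivial on $L^\times$, so its reduction modulo $p^n$ is a ray class character. The centre acts on $h_n$ modulo $p^n$ through it, since the $S_\fq$ do. As $K_n=\cO_{L,p}^\times\cdot\ker\psi$ and $\omega$ is unramified at $p$, the group $K_n$ acts through $\psi$. The first coefficient of $h_n$ is a unit, so (i) follows. In particular, replacing $h_n$ by its $\fm$-component does not change it modulo $p^n$.

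Finally, $h_n$ and $g_\alpha$ define $p$-adic modular forms over $O$ in the sense of Katz. By the $q$-expansion principle (\cite[Section 1.9]{Katz}, \cite[Section 4.2]{Hid04}), such a form is divisible by $p^n$ if its expansion at one unramified cusp of each component is. So $h_n-g_\alpha$ is divisible by $p^n$. The cusp indexed by $t\gamma$ is unramified, since $(t\gamma)_p=1$, and it is defined over $O$. This gives (ii).
\end{proof}

\section{Automorphic periods}\label{secperiods}

Let $\pi_E$ be the representation of $\GL_2(\A_f)$ generated by the newform of $E$. It is a direct summand of the space of elliptic cuspforms of weight two.

\begin{proposition}\label{proptest}
Suppose that $N$ is prime to $\mathfrak Q$ and split in $L$, and that $L(E,\As(\varrho),1)\ne0$. Then $\gamma$ can be chosen so that, for every $\alpha$ and all large $r$, the projection of $F_{\alpha,r}$ to $\pi_E$ is non-zero.
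\end{proposition}

\begin{proof}
Let $\Pi$ be the representation of $G(\A_f)$ generated by $g$, made unitary by the twist $|\det|_L^{-1/2}$. The map $\mathrm{Res}$ followed by the projection is a $\GL_2(\A_f)$-equivariant map $\ell:\Pi\to\pi_E$. We first show that $\ell\neq0$.

By \cite[Theorem 1.1]{PSP}, the non-vanishing of the central value provides a quaternion algebra $D/\Q$ with two properties: the automorphic representations of $g$ and $E$ transfer to $(D\otimes L)^\times$ and $D^\times$, and the period over $\A^\times D^\times\backslash D_\A^\times$ is non-zero on the product of the transfers. The transfer for $E$ exists only if $D$ is split outside $N\infty$. The places dividing $N\infty$ split in $L$, and at the places above them the representation of $g$ is not in the discrete series. Hence $D$ is split everywhere.

At infinity, each of the three representations is the sum of a holomorphic and an antiholomorphic $\mathfrak{sl}_2$-module, with extreme weights $\pm1,\pm1,\pm2$. On a product of three of these modules, a non-zero invariant form gives a surjection from the product of two modules of one type onto the dual of the third, which must be of the other type. Comparing extreme weights, the two modules are those of $g$, and the form is non-zero on the extreme vectors. A reflection exchanges the two types, so the period is non-zero on vectors of weights $(1,1,-2)$. This means that $\ell\ne0$.

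The translates of the newvector $g^p$ span $\Pi^p$. So we can choose $\gamma$ such that $\ell_p=\ell(\gamma g^p\otimes-)$ is non-zero on $\Pi_p$. Write $\Pi_{\fp_i}$ as the normalized induction of unramified unitary characters $(\mu_i,\nu_i)$ with $\nu_i(p)=\alpha_i$. Then $\Pi_p$ is the space of smooth sections of a line bundle on $\mathbb P^1(\Q_p)^2$. Restriction to the diagonal maps it onto the induction of $(\mu_1\mu_2|\cdot|^{1/2},\nu_1\nu_2|\cdot|^{-1/2})$. The Satake parameters of this representation have absolute values $p^{\pm1/2}$, while those of $\pi_E$ at $p$ have absolute value $1$. Therefore $\ell_p$ is non-zero on the kernel $\Pi_p^\circ$, which consists of the sections supported off the diagonal.

In the chart $\Q_p^2$ given by the open Bruhat cells, the characteristic function of $\Z_p^2$ is the Iwahori-fixed eigenvector corresponding to $g_\alpha$. The element $\xi_r$ sends it to a multiple of the characteristic function of $p^r\Z_p\times(1+p^r\Z_p)$. The Borel subgroup of $\GL_2(\Q_p)$ acts by affine substitutions and scalars, so its translates give the characteristic functions of all the sets
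\[
\big(a+p^r(a-b)\Z_p\big)\times\big(b+p^r(a-b)\Z_p\big),\qquad a\ne b .
\]
When $r$ runs through any infinite set, these span the compactly supported sections on $\Q_p^2$ minus the diagonal, and so their $\GL_2(\Q_p)$-translates span $\Pi_p^\circ$. Hence $\ell(\gamma\xi_rg_\alpha)$ vanishes for only finitely many $r$.
\end{proof}

\section{Review of Hilbert modular surfaces}

\subsection{Models}
We use the canonical models for which level structures are trivializations of Tate modules. The cusp at infinity of $S_n'$ is then rational, and this is the normalization making $\Gr^0\cV_n$ unramified. Local systems are attached to representations of the level group so that the standard representation gives the Tate module.

The cover $S_n'\to S_n$ is finite \'etale with abelian group $K_n/K_n'(K_n\cap L^\times)$. The units in $K$ are congruent to $1$ modulo $M_0$, so they have norm $1$. Thus $\psi$ is a character of the covering group, and it defines a rank one $\Z/p^n$-local system $\cQ$ on $S_n$, trivialized on $S_n'$.

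These surfaces have smooth models with toroidal compactifications over $R=\Z[1/NMp]$ \cite{Rap}. Consequently their geometric cohomology, with coefficients in the local systems considered below, forms locally constant sheaves on $\operatorname{Spec}R$.

\subsection{Cohomology in low degree}
Let $\epsilon\in K_n$ be the central element with components $-1$ at $\fp_1$ and $1$ elsewhere. Note that $\psi(\epsilon)=-1$.

\begin{lemma}\label{lemlow}
\begin{itemize}
\item[(i)] The $(-1)$-eigenspace of $\epsilon$ on $\rH^2(\overline S{}_n',O)$ is torsion-free.
\item[(ii)] Pull-back identifies $\rH^2(S_{n,R},\cQ^{-1}(2)\otimes W^\vee)$ with the group of $\Gamma_\Q$-invariant classes in $\rH^2(\overline S{}_n',O/p^n(2))\otimes_OW^\vee$ on which $K_n$ acts through $\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that $\epsilon$ acts trivially on $\rH^0$ and $\rH^1$ of $\overline S{}'_n$ with finite constant coefficients. Since $\det\epsilon=1$, it preserves every geometric component at every level. Every subgroup of finite index in $\mathrm{SL}_2(\cO_L)$ or in $\cO_L^\times$ is a congruence subgroup (\cite{Ser}, \cite{Che}). So a class in $\rH^1$ dies on a Galois cover $\overline S{}''$ of deeper level, and it comes from $\rH^1(\Gal(S''/S_n'),\rH^0(\overline S{}''))$. The central element $\epsilon$ acts trivially on this group, which proves the claim.

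The $p$-torsion of $\rH^2(\overline S{}_n',O)$ is a quotient of $\rH^1(\overline S{}_n',O/p)$, whence (i). In the Hochschild--Serre spectral sequence of $\overline S{}_n'\to\overline S_n$ with coefficients $\cQ^{-1}$, the rows $0$ and $1$ vanish, because the central element $\epsilon$ acts by $-1$ on their coefficients and $p$ is odd. So $\rH^j(\overline S_n,\cQ^{-1})$ is zero for $j\le1$, and for $j=2$ it is the $\psi$-eigenspace of $\rH^2(\overline S{}'_n,\Z/p^n)$. The Leray spectral sequence over $R$ now gives (ii).
\end{proof}

\subsection{The Hodge--Tate map}
For a smooth variety or rigid space $Z$ over $\C_p$ there are maps
\[
\HT:\rH^i(Z,\Z_p(i))\longrightarrow\rH^0(Z^{\mathrm{an}},\Omega^i),
\]
which we extend linearly to coefficients in subrings of $\C_p$. Let $[u]$ denote the Kummer class of a unit $u$. We use three standard facts, which go back to Faltings (\cite[Lemmas 4.10 and 5.5, Corollary 1.8]{Sch1}, \cite[Section 3]{Sch2}).
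\begin{itemize}
\item[(H1)] The map $\HT$ commutes with pull-backs, cup products and Galois actions, and $\HT[u]=d\log u$.
\item[(H2)] If $Z$ is proper and defined over a $p$-adic field, then $\HT$ is, up to a universal sign, the projection in the Hodge--Tate decomposition induced by the de Rham comparison isomorphism.
\item[(H3)] Let $Z$ be the affinoid of a split torus on which all characters have prescribed absolute values in $p^\Q$, and let $X$ be the character lattice. Then cup products of Kummer classes define maps
\[
\cO^+(Z)/p^n\otimes\textstyle\bigwedge^iX\longrightarrow\rH^i\big(Z,\cO^+/p^n(i)\big)
\]
whose kernels and cokernels are killed by $p$. After passing to the limit and inverting $p$, the map $\HT$ is given by their inverse followed by $d\log$.
\end{itemize}

Let $\chi$ be the cyclotomic character. For a finite extension $k'/\Q_p$, Tate's theorem \cite{Tate} says that $\rH^1(k',\C_p)$ is the line $k'\log\chi$, and that $\rH^*(k',\C_p(j))=0$ for $j\ne0$. By the open mapping theorem we get:
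\begin{itemize}
\item[(H4)] The image of $\rH^1(k',\cO_{\C_p})$ in $k'\log\chi$ is bounded. For fixed $i$ and $j\ne0$, the group $\rH^i(k',\cO_{\C_p}/p^n(j))$ is killed by a power of $p$ independent of $n$.
\end{itemize}

\section{Hirzebruch--Zagier classes}

\subsection{Geometric realization modulo $p^n$}
Write $\breve O=\widehat\Z_p^{\mathrm{ur}}\supset O$.

\begin{proposition}\label{propy}
Assume Conjecture \ref{conj}. There is a class
\[
y_n\in\rH^2\big(S_{n,R},\cQ^{-1}(2)\otimes W^\vee\big)
\]
whose pull-back to $\overline S{}_n'$ is the reduction modulo $p^n$ of a class $\widetilde y_n\in\rH^2(\overline S{}_n',O(2))\otimes_O\breve O\otimes_OW^\vee$ with $\HT(\widetilde y_n)=\omega_{h_n}\otimes e_\alpha^\vee$.
\end{proposition}

\begin{proof}
Let $\cH$ be the image of $\rH^2_c(\overline S{}_n',O(2))_\fm$ in $\rH^2(\overline S{}_n',O(2))$. It is torsion-free by Lemma \ref{lemlow}(i), and only cuspforms contribute to it because $\varrho$ is residually irreducible. By the theorem of Brylinski--Labesse \cite{BL} and Nekov\'a\v r's semisimplicity theorem \cite[Theorem 5.20]{Nek},
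\begin{equation}\label{eqBL}
\cH\otimes_O\overline\Q_p\cong\bigoplus_h\As(V_h),
\end{equation}
where $h$ runs through a basis of eigenforms of the $\fm$-component of the cuspforms of weight two and level $K_n'$. These are nearly ordinary. So (\cite{Wil}, \cite{Hid89}) each $\As(V_h)$ has an unramified quotient line at $p$, on which $\Fr_p$ acts by $U_p$, and whose kernel has no Hodge--Tate weight $0$.

\emph{Global structure.} We use a standard argument of Carayol \cite{Car}. Let $\T$ be the image of the Hecke algebra in $\End(\cH)$. By \cite{Car}, residually absolutely irreducible representations are determined by their traces and descend to the ring containing these traces. Hence the $V_h$ come from a representation $V_\T$ of rank two over $\T$. Lemma \ref{lemh}(i) gives $\T/I_n=O/p^n$, so $V_\T/I_n$ is $\varrho$ modulo $p^n$ and $\As(V_\T)/I_n\cong W/p^n$.

As $W/p$ is absolutely irreducible, the map $\T[\Gamma_\Q]\to\End_\T(\As(V_\T))$ is surjective by Burnside's theorem and Nakayama's lemma. Its kernel kills $\cH$ by \eqref{eqBL}. Therefore $(\cH/p^n)[I_n]$ is a module over the matrix algebra $\End_O(W/p^n)$, that is,
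\begin{equation}\label{eqmorita}
(\cH/p^n)[I_n]\cong W\otimes_O\mathcal M
\end{equation}
for an $O$-module $\mathcal M$ with trivial $\Gamma_\Q$-action.

\emph{Local structure.} Let $\varphi\in\Gamma_{\Q_p}$ lift $\Fr_p$. Decompose the $\T$-module $\cH$ as $\cH^\alpha\oplus\cH'$, with $\varphi-\alpha$ topologically nilpotent on $\cH^\alpha$ and invertible on $\cH'$. Exactly one eigenvalue of $\varphi$ on $\As(V_h)$ is congruent to $\alpha$, and it is the one on the quotient line. So $\cH'[1/p]$ is the sum of the kernels of the maps to these lines. It follows that $\cH'$ is $\Gamma_{\Q_p}$-stable, that $\HT(\cH')=0$, and that $\cH/\cH'$ is a quotient of $\Gr^0\cV_n$.

Conjecture \ref{conj} and (H2) now give a Hecke-linear map $s$, from the $\fm$-component of the ordinary cuspforms with coefficients in $O$ to $((\cH/\cH')\otimes_O\breve O)^{\Gamma_k}$, such that $\HT(s(h))=\omega_h$. By Lemma \ref{lemh}(i), $s(h_n)$ is killed by $I_n$ modulo $p^n$. By \eqref{eqmorita}, the $I_n$-torsion of $(\cH/\cH')/p^n\cong\cH^\alpha/p^n$ is $e_\alpha\otimes\mathcal M$, and $\Gamma_k$ acts trivially on it. Since $(\mathcal M\otimes_O\breve O)^{\Gamma_k}=\mathcal M$, we conclude that
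\[
s(h_n)\equiv e_\alpha\otimes m\pmod{p^n}\qquad\text{for some }m\in\mathcal M.
\]

Consider $\sum_\beta(e_\beta\otimes m)\otimes e_\beta^\vee$, where $\beta$ runs over the four eigenvalues. This class is $\Gamma_\Q$-invariant, and $K_n$ acts on it through $\psi$. By Lemma \ref{lemlow}(ii), its image in $\rH^2(\overline S{}'_n,O/p^n(2))\otimes_O W^\vee$ defines $y_n$. To obtain $\widetilde y_n$, lift $e_\alpha\otimes m$ to $s(h_n)\in\cH^\alpha\otimes_O\breve O$, and lift the other $e_\beta\otimes m$ to $\cH'$.
\end{proof}

\subsection{Restriction to modular curves}
Let $Y_n$ be the modular curve over $R$ classifying elliptic curves with a basis of the $M$-torsion and a decomposition $C_1\oplus C_2$ of the $p^n$-torsion into cyclic groups. Its level at $p$ is the group of $u\in\GL_2(\Z_p)$ preserving modulo $p^n$ the lines through $\binom01$ and $\binom{-1}{1}$. This group is $\GL_2(\Q_p)\cap\xi_nK_{n,p}\xi_n^{-1}$, so there is a Hirzebruch--Zagier morphism over $R$
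\[
i_n:Y_n\longrightarrow S_n,\qquad[z,u]\longmapsto[(z,z),u\gamma\xi_n].
\]
For $u$ in the level group, $\psi(\xi_n^{-1}u\xi_n)$ is the product of the eigenvalues of $u$ on the two lines, which is $\det u$. The Weil pairing therefore gives
\begin{equation}\label{eqweil}
i_n^*\cQ\cong\mu_{p^n},\qquad i_n^*\cQ^{-1}(2)\cong\Z/p^n(1).
\end{equation}
Taking the trace along the forgetful map $Y_n\to Y_r$, which is \'etale of degree $p^{2(n-r)}$, we obtain
\[
b_n=\tr(i_n^*y_n)\in\rH^2\big(Y_r,W^\vee/p^n(1)\big).
\]
Put $T=\rH^1(\overline Y_r,\Z_p(1))\otimes_{\Z_p}W^\vee$. The affine curve $\overline Y_r$ has no $\rH^2$, so the Leray spectral sequence sends $b_n$ to a class $\kappa_{\alpha,n}\in\rH^1(R,T/p^n)$. The groups $\rH^1(R,T/p^j)$ are finite, with inverse limit $\rH^1(R,T)$. By compactness we can make the following choice.

\begin{definition}\label{defkappa}
Let $\kappa_\alpha\in\rH^1(R,T)$ be a class which, for every $j$, agrees modulo $p^j$ with $\kappa_{\alpha,n}$ for infinitely many $n$.
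\end{definition}

\section{The explicit reciprocity law}

Let $X_r$ be the compactification of $Y_r$. By the Manin--Drinfeld theorem, $\rH^1(\overline Y_r,\Q_p(1))$ is the direct sum of $\rH^1(\overline X_r,\Q_p(1))$ and the span of the Kummer classes of modular units. So for $Y=Y_r$ or $Y=E$, the map $\HT$ takes values in $\Omega(Y)\otimes_\Q\C_p$, where $\Omega(Y)$ is the space of differentials with at most simple poles at the cusps, if there are any.

Given $\kappa\in\rH^1(\Q_p,\rH^1(\overline Y,\Q_p(1))\otimes W^\vee)$, define $\exp^*(\kappa)\in\Omega(Y)\otimes_\Q W^\vee[1/p]$ by
\[
\HT(\kappa|_{\Gamma_k})=\exp^*(\kappa)\cdot\log\chi
\qquad\text{in}\quad\Omega(Y)\otimes_\Q W^\vee[1/p]\otimes_k\rH^1(k,\C_p).
\]
This is Kato's description of the dual exponential \cite[Chapter II, Section 1]{Kat93}. The map $\exp^*$ is $k$-linear, and for $Y=E$ it kills the Kummer classes of local points.

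\subsection{Neighbourhoods of the cusps}
Fix $t$ as in \eqref{eqF}, and put $k_n=k(\zeta_{p^n})$. We consider two affinoids:
\begin{itemize}
\item $\cA_n$ over $k_n$, with coordinate $q^{1/Mp^n}$, defined by $|q|=|p|$;
\item $\cT_n$ over $k$, with coordinates $q^\lambda$ for $\lambda\in\fl$, defined by $|q^\lambda|=|p|^{\Tr\lambda/p^n}$.
\end{itemize}
The Tate curve with $C_1=\langle q^{1/p^n}\rangle$ and $C_2=\langle\zeta_{p^n}q^{1/p^n}\rangle$ gives a map $\cA_n\to Y_n$, the $p$-adic form of $z\mapsto[z,t]$. Likewise Mumford's construction \cite{Rap} gives a map $\cT_n\to S_n'$, the $p$-adic form of $z\mapsto[z,t\gamma]$, along which cuspforms pull back to their Fourier series. It is defined over $k$ because $k\supset\mu_M$ and the monodromy on the $p$-adic Tate module has the shape $\mat{\chi}{*}01$, which lies in $K_n'$. In particular $\cQ$ is trivialized on $\cT_n$.

\begin{lemma}\label{lemcusp}
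Define $j_n$ by $j_n^*q^\lambda=\zeta_{p^n}^{\lambda_2}q^{\Tr\lambda/p^n}$. Then the diagram of rigid spaces over $k$
\[
\begin{CD}
\cA_r @<<< \cA_n @>{j_n}>> \cT_n\\
@VVV @VVV @VVV\\
Y_r @<<< Y_n @>{i_n}>> S_n
\end{CD}
\]
commutes, and its left square is cartesian. Under \eqref{eqweil} the trivialization of $\cQ$ pulls back to $\zeta_{p^n}^{\pm1}$, with a sign independent of $n$ and $t$.
\end{lemma}

\begin{proof}
The maps come from maps defined over power series rings with cyclotomic coefficients, so commutativity can be checked over $\C$. There it is \eqref{eqmove}, which even holds at level $K_n'$. The trivialization of $\cQ$ thus corresponds to the Weil pairing of the standard basis of the $p^n$-torsion of $\C/(\Z+\Z z)$, which is $\zeta_{p^n}^{\pm1}$.

Since $k/\Q_p$ is unramified, $\cA_n\to\cA_r$ is Galois of degree $p^{2(n-r)}$. An automorphism fixing $C_1$ and $C_2$ fixes $q^{1/p^n}$ and $\zeta_{p^n}$, so it is trivial. As $Y_n\to Y_r$ has the same degree, the left square is cartesian.
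\end{proof}

\subsection{The formula}
We map the coefficients $O/p^n$ to $\cO^+/p^n$, and recall that $W^\vee$ is constant over $k$. Write $a\approx b$ if $a-b$ is killed by a power of $p$ independent of $n$. All signs $\pm$ below are independent of $n$ and $t$. We extend $\lambda\mapsto[q^\lambda]$ linearly to $\fl\otimes\Z_p=\Z_p^2$ and set
\[
\Theta=[q^{(1,0)}]\cup[q^{(0,1)}]\in\rH^2(\cT_n,\Z_p(2)),\qquad
\Omega_n=[q^{1/p^n}]\cup p^{-n}\log\chi\in\rH^2(\cA_n,\Z_p(1)).
\]

\begin{lemma}\label{lemtorus}
In $\rH^2(\cT_n,\cO^+/p^n(2))\otimes_OW^\vee$ we have
\[
y_n|_{\cT_n}\approx\Big(\sum_\lambda a_t(\lambda)q^\lambda\Big)\cdot\Theta\otimes e_\alpha^\vee .
\]
\end{lemma}

\begin{proof}
By (H1), $\omega_{h_n}$ pulls back to the Fourier series of $h_n(z,t\gamma)$ times $\HT(\Theta)$. So the formula holds after base change to $\C_p$, by Proposition \ref{propy}, (H3) and Lemma \ref{lemh}(ii).

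It remains to bound the kernel of base change. By the Hochschild--Serre spectral sequence and (H3), it suffices to bound
\[
\rH^j\big(k,\ \cO^+(\cT_{n,\C_p})/p^n(j)\big)\qquad\text{for }j=1,2 .
\]
The module $\cO^+(\cT_{n,\C_p})/p^n$ is a direct sum of modules $J/p^nJ$, one for each monomial, where $J\subset\C_p$ is a fractional ideal. After scaling by a power of $p$ we have $p\cO_{\C_p}\subset J\subset\cO_{\C_p}$. So (H4) gives a uniform bound.
\end{proof}

\begin{proposition}\label{proptrace}
In $\rH^2(\cA_r,\cO^+/p^n(1))\otimes_OW^\vee$ we have
\[
b_n|_{\cA_r}\approx\pm\Big(\sum_\lambda a_t(\lambda)\,\zeta_{p^r}^{\lambda_2}\,q^{\Tr\lambda/p^r}\Big)\cdot\Omega_r\otimes e_\alpha^\vee .
\]
\end{proposition}

\begin{proof}
The Kummer class of $\zeta_{p^n}$ in $\rH^1(k_n,\mu_{p^n})$ is $p^{-n}(\chi-1)\otimes\zeta_{p^n}=p^{-n}\log\chi\otimes\zeta_{p^n}$. As $p$ is odd, classes of degree one have square zero. Hence, modulo $p^n$,
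\[
j_n^*\Theta=[q^{1/p^n}]\cup[\zeta_{p^n}q^{1/p^n}]=\Omega_n\otimes\zeta_{p^n}.
\]
Put $\phi_\lambda=j_n^*q^\lambda$. By Lemmas \ref{lemcusp} and \ref{lemtorus},
\[
b_n|_{\cA_r}\approx\pm\sum_\lambda a_t(\lambda)\,\tr(\phi_\lambda\Omega_n)\otimes e_\alpha^\vee,
\]
where $\tr$ is the trace from $\cA_n$ to $\cA_r$. The sum is finite modulo $p^n$.

We need two properties of $\Omega_n$. First, $\tr\Omega_n=\Omega_r$: the norm of $q^{1/p^n}$ to $\cA_r\otimes_{k_r}k_n$ is $q^{1/p^r}$, and the corestriction of $p^{-n}\log\chi$ from $k_n$ to $k_r$ is $p^{-r}\log\chi$. Second, $\Omega_n$ is invariant modulo $p^n$ under $\Gal(\cA_n/\cA_r)$. Indeed an automorphism fixes $p^{-n}\log\chi$, and it changes $[q^{1/p^n}]$ by a multiple of $[\zeta_{p^n}]$, whose cup product with $p^{-n}\log\chi$ is zero.

Suppose that $\lambda\notin p^{n-r}\fl$. Then some $\sigma\in\Gal(\cA_n/\cA_r)$ multiplies $\phi_\lambda$ by a primitive $p$-th root of unity $\zeta$. If $p^{n-r}\nmid\Tr\lambda$, take for $\sigma$ a suitable $k_n$-linear automorphism. Otherwise $p^{n-r}\nmid\lambda_2$, so $\zeta_{p^n}^{\lambda_2}$ has order $p^s$ with $s>r$, and we take $\sigma$ fixing the coordinate and raising $\zeta_{p^n}$ to the power $1+p^{s-1}$. In both cases
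\[
\tr(\phi_\lambda\Omega_n)=\tr\big(\sigma(\phi_\lambda\Omega_n)\big)=\zeta\cdot\tr(\phi_\lambda\Omega_n),
\]
so this term is killed by $p$.

Suppose instead that $\lambda=p^{n-r}\mu$ with $\mu\in\fl$. Then $\phi_\lambda=\zeta_{p^r}^{\mu_2}q^{\Tr\mu/p^r}$ is a function on $\cA_r$, and $\tr(\phi_\lambda\Omega_n)=\phi_\lambda\Omega_r$ by the projection formula. Finally $a_t(\lambda)=a_t(\mu)$ by \eqref{eqUp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Phi\in\cO^+(\cA_r)$ be the series in Proposition \ref{proptrace}. The Hochschild--Serre spectral sequence sends $\Phi\Omega_r$ to the class of the cocycle $\pm p^{-r}\log\chi\cdot\Phi\,[q^{1/p^r}]$. By Proposition \ref{proptrace} and Definition \ref{defkappa}, the difference
\[
\kappa_\alpha|_{\cA_r}\mp p^{-r}\log\chi\cdot\Phi\,[q^{1/p^r}]\otimes e_\alpha^\vee
\ \in\ \rH^1\big(k_r,\rH^1(\cA_{r,\C_p},\cO^+/p^j(1))\big)\otimes_OW^\vee
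\]
is killed by a power of $p$ independent of $j$. Moreover, \eqref{eqF} gives $p^{-r}\Phi\,d\log q^{1/p^r}=\omega_{F_{\alpha,r}}|_{\cA_r}$.

Fix an exponent $m$, and let $c_m\in k_r\otimes_OW^\vee$ be the coefficient of $q^m\,dq/q$ in $\exp^*(\kappa_\alpha)\mp\omega_{F_{\alpha,r}}\otimes e_\alpha^\vee$. By (H3), extraction of the coefficient of $q^m$, multiplied by a power of $p$ independent of $j$, defines compatible Galois-equivariant maps $\rH^1(\cA_{r,\C_p},\cO^+/p^j(1))\to\cO_{\C_p}/p^j$. Apply them to the difference above. We find that, for some $c$, the class $p^cc_m\log\chi$ comes from an element of $\rH^1(k_r,\cO_{\C_p})\otimes_OW^\vee$ which is divisible by every $p^j$. By (H4), $c_m=0$.

So the two sides of Theorem \ref{thmB} have the same expansion at the cusp indexed by $t$. The level group of $Y_r$ has determinant $\Z_p^\times$ at $p$, so every geometric component contains such a cusp.
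\end{proof}

\section{On the equivariant BSD-conjecture}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that $L(E,\As(\varrho),1)\ne0$, and choose $\gamma$ and $r$ as in Proposition \ref{proptest}.

\emph{Four global classes.} The $\pi_E$-part of $\rH^0(X_{r,\C},\Omega^1)$ is spanned by traces of translates of the newform. Each of these is the pull-back of an invariant differential along a $\Q$-morphism $X_r\to E$, obtained from a modular parametrization by a Hecke correspondence and summation on $E$. Since $\omega_{F_{\alpha,r}}$ is not orthogonal to this space, there is a $\Q$-morphism $f:X_r\to E$ with $f_*\omega_{F_{\alpha,r}}\ne0$.

Apply to $\kappa_\alpha$ the Manin--Drinfeld projection followed by $f_*$. Both commute with $\HT$, by (H1) and (H2). With $V=\rH^1(\overline E,\Q_p(1))=V_p(E)$, Theorem \ref{thmB} gives classes
\[
\kappa_\alpha^E\in\rH^1(\Q,V\otimes W^\vee),\qquad
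\exp^*(\kappa_\alpha^E)=\pm f_*\omega_{F_{\alpha,r}}\otimes e_\alpha^\vee\ne0 .
\]
The $e_\alpha^\vee$ form a basis, so the four classes are linearly independent in the quotient of $\rH^1(\Q_p,V\otimes W^\vee)$ by the space $\rH^1_f$ of local Kummer classes. By local Tate duality this quotient is dual to $\rH^1_f(\Q_p,V\otimes W)$. The latter has dimension $4$ over $k$, because $E(k)\widehat\otimes\Q_p\cong k$ is the regular representation of $\Gal(k/\Q_p)$. Hence the four classes span the quotient.

\emph{Global duality.} Let $P\in(E(H)\otimes W[1/p])^{\Gal(H/\Q)}$. Its Kummer class in $\rH^1(\Q,V\otimes W)$ is locally trivial away from $p$, since $E(H_w)\widehat\otimes\Q_p=0$ for $w\nmid p$. The sum of its local Tate pairings with $\kappa_\alpha^E$ is zero, so the pairing at $p$ vanishes for all $\alpha$. Thus the Kummer class of $P$ is trivial at $p$ as well.

Consider the injection
\[
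A=E(H)\otimes\Q\ \hookrightarrow\ B=\bigoplus_{w\mid p}E(H_w)\widehat\otimes\Q_p .
\]
We have shown that $A\otimes_\Q\C_p\to B\otimes_{\Q_p}\C_p$ kills the isotypic component of the self-dual representation $\iota(\As(\varrho))$. But $\iota$ was arbitrary, so it kills the components of all the Galois conjugates of $\As(\varrho)$. Their sum is $eA\otimes\C_p$ for a central idempotent $e\in\Q[\Gal(H/\Q)]$. Therefore $eA$ maps to zero in $B$, so $eA=0$ and $r_{\mathrm{alg}}(E,\As(\varrho))=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corFJ}]
By (1) and (3), the element $\Fr_{p_0}$ satisfies (b). The restriction of $\As(\varrho)$ to $\Gamma_L$ is $\varrho\otimes\varrho'$, with $\varrho'$ the conjugate of $\varrho$. Both factors have projective image $A_5$, so $\mathrm{ad}^0\varrho$ and $\mathrm{ad}^0\varrho'$ are irreducible. From
\[
\End(\varrho\otimes\varrho')=(1\oplus\mathrm{ad}^0\varrho)\otimes(1\oplus\mathrm{ad}^0\varrho')
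\]
we see that $\varrho\otimes\varrho'$ is irreducible unless $\mathrm{ad}^0\varrho\cong\mathrm{ad}^0\varrho'$. In that case the eigenvalues $a,b$ of $\varrho(\Fr_{p_0})$ and $a',b'$ of $\varrho'(\Fr_{p_0})$ could be ordered so that $a/b=a'/b'$. Then $ab'=ba'$, contrary to (3). So (a) holds too.
\end{proof}

\begin{remark}
In Corollary \ref{corFJ} it would suffice to know Conjecture \ref{conj} for large primes satisfying (1) and (2). Let $\varepsilon$ generate the totally positive units and let $2^a$ exactly divide $p_0-1$. Condition (2) says that $\varepsilon$ is a $2^a$-th power modulo the primes above $p_0$. So it is enough to choose $p$ with the same Frobenius class as $p_0$ in the Galois closure of the compositum of $H$, the narrow Hilbert class field of $L$, and $L(\zeta_{2^{a+1}},\varepsilon^{1/2^a})$.
\end{remark}

\subsection{Rational elliptic curves over quintic fields}

\begin{proof}[Proof of Corollary \ref{corquintic}]
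By \cite[Corollary 4.2]{For} there is a representation $\varrho$ as in the introduction, of conductor prime to $N$, with $\As(\varrho)\oplus1\cong\mathrm{Ind}_F^\Q1$. Then $\As(\varrho)$ is the standard representation of $S_5$, which is irreducible. A $5$-cycle is even, so it fixes $L$, and its eigenvalues are the four primitive fifth roots of unity. Hence Theorem \ref{thmA} applies. Both ranks of $E$ over $F$ are the sum of the corresponding rank over $\Q$ and the rank twisted by $\As(\varrho)$, and the corollary follows.
\end{proof}

\begin{thebibliography}{BCDT01}

\bibitem[BDR15]{BDR} M.~Bertolini, H.~Darmon and V.~Rotger, \emph{Beilinson--Flach elements and Euler systems II}, J. Algebraic Geom. 24 (2015), 569--604.

\bibitem[BCDT01]{BCDT} C.~Breuil, B.~Conrad, F.~Diamond and R.~Taylor, \emph{On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. 14 (2001), 843--939.

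\bibitem[BL84]{BL} J.-L.~Brylinski and J.-P.~Labesse, \emph{Cohomologie d'intersection et fonctions $L$ de certaines vari\'et\'es de Shimura}, Ann. Sci. \'Ec. Norm. Sup\'er. 17 (1984), 361--412.

\bibitem[BS26a]{BS1} A.~Burungale and M.~Sangiovanni Vincentelli, \emph{Theta classes on modular curves and Euler systems I: Constructions}, arXiv:2612.00677.

\bibitem[BS26b]{BS2} A.~Burungale and M.~Sangiovanni Vincentelli, \emph{Theta classes on modular curves and Euler systems II: A rank-zero $p$-adic Gross--Zagier formula and applications}, arXiv:2612.04472.

\bibitem[Car94]{Car} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994), 213--237.

\bibitem[Che51]{Che} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan 3 (1951), 36--44.

\bibitem[Col04]{Col} P.~Colmez, \emph{La conjecture de Birch et Swinnerton-Dyer $p$-adique}, Ast\'erisque 294 (2004), 251--319.

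\bibitem[DR17]{DR} H.~Darmon and V.~Rotger, \emph{Diagonal cycles and Euler systems II}, J. Amer. Math. Soc. 30 (2017), 601--672.

\bibitem[For19]{For} M.~Fornea, \emph{Growth of the analytic rank of modular elliptic curves over quintic extensions}, Math. Res. Lett. 26 (2019), 1571--1586.

\bibitem[FJ24]{FJ} M.~Fornea and Z.~Jin, \emph{Hirzebruch--Zagier classes and rational elliptic curves over quintic fields}, Math. Z. (2024); arXiv:2005.02520.

\bibitem[Hid88]{Hid88} H.~Hida, \emph{On $p$-adic Hecke algebras for $\GL_2$ over totally real fields}, Ann. of Math. 128 (1988), 295--384.

\bibitem[Hid89]{Hid89} H.~Hida, \emph{Nearly ordinary Hecke algebras and Galois representations of several variables}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 115--134.

\bibitem[Hid04]{Hid04} H.~Hida, \emph{$p$-adic automorphic forms on Shimura varieties}, Springer, 2004.

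\bibitem[Kato93]{Kat93} K.~Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_{\mathrm{dR}}$}, Lecture Notes in Math. 1553 (1993), 50--163.

\bibitem[Kato04]{Kat04} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004), 117--290.

\bibitem[Katz78]{Katz} N.~Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. 49 (1978), 199--297.

\bibitem[Nek18]{Nek} J.~Nekov\'a\v r, \emph{Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 1179--1252.

\bibitem[Oht95]{Ohta} M.~Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. Reine Angew. Math. 463 (1995), 49--98.

\bibitem[PS16]{PS} V.~Pilloni and B.~Stroh, \emph{Surconvergence, ramification et modularit\'e}, Ast\'erisque 382 (2016), 195--266.

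\bibitem[Pra90]{Pra} D.~Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors}, Compositio Math. 75 (1990), 1--46.

\bibitem[PSP08]{PSP} D.~Prasad and R.~Schulze-Pillot, \emph{Generalised form of a conjecture of Jacquet and a local consequence}, J. Reine Angew. Math. 616 (2008), 219--236.

\bibitem[Rap78]{Rap} M.~Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. 36 (1978), 255--335.

\bibitem[SS23]{SS} M.~Sangiovanni and C.~Skinner, \emph{Generalizations of Ohta's theorem for holomorphic modular forms on certain PEL-type Shimura varieties}, preprint, 2023, as cited in \cite{FJ}.

\bibitem[Sch98]{Scholl} A.~J.~Scholl, \emph{An introduction to Kato's Euler systems}, in: Galois representations in arithmetic algebraic geometry, Cambridge Univ. Press, 1998, 379--460.

\bibitem[Sch13a]{Sch1} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1.

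\bibitem[Sch13b]{Sch2} P.~Scholze, \emph{Perfectoid spaces: a survey}, in: Current developments in mathematics 2012, Int. Press, 2013, 193--227.

\bibitem[Ser70]{Ser} J.-P.~Serre, \emph{Le probl\`eme des groupes de congruence pour $\mathrm{SL}_2$}, Ann. of Math. 92 (1970), 489--527.

\bibitem[Tat67]{Tate} J.~Tate, \emph{$p$-divisible groups}, in: Proceedings of a conference on local fields, Springer, 1967, 158--183.

\bibitem[Wil88]{Wil} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988), 529--573.

\end{thebibliography}

\end{document}
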